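\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\DP{{\mathfrak D}_P(\hat P)}
\def\Sol{{\mathcal S}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Projective deformations by counting signs]{Projective Deformations of Ideal Coxeter 3-Orbifolds by Counting Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real projective structure of a hyperbolic Coxeter $3$-orbifold can sometimes be deformed while its fundamental polyhedron stays fixed. Choi, Hodgson and Lee proved that for an ideal polyhedron with all dihedral angles $\pi/3$, other than the tetrahedron, these deformations form a smooth $6$-manifold near the hyperbolic structure. Their proof rests on the infinitesimal rigidity of lattices. We give an elementary proof, based on a short count of signs that uses only convexity and Euler's formula. The same proof shows that the whole space of such deformations is diffeomorphic to an open subset of $\R^6$.
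\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{real projective structure} on a $3$-orbifold $M$ is an atlas modelled on the sphere $\mathbb S^3$ of rays in $V=\R^4$, with local groups and transition maps in $G=SL_\pm(4,\R)$. It is recorded by a \emph{development pair} $(D,h)$, where $h:\pi_1(M)\to G$ is the holonomy homomorphism and $D$ is an $h$-equivariant immersion of the universal cover into $\mathbb S^3$. These pairs carry the $C^1$-topology. Dividing by $G$, by isotopies, and by thickening of the ends gives the \emph{deformation space} $\mathfrak D(M)$ (see \cite{Thurston,Choi2004,CHL}). Through the Klein model, a hyperbolic structure on $M$ defines a point of $\mathfrak D(M)$.

Our orbifolds come from polyhedra. Let $P\subset\mathbb S^3$ be a convex polyhedron with faces $F_1,\dots,F_f$, and give each edge $F_i\cap F_j$ an order $n_{ij}\ge3$. Let $P_0$ be $P$ with its vertices deleted. The \emph{Coxeter orbifold} $\hat P$ has underlying space $P_0$, its faces are mirrors, and its local group along $F_i\cap F_j$ is dihedral of order $2n_{ij}$. The group $\pi_1(\hat P)$ has one generating reflection $r_i$ for each face, and the universal cover is tiled by the translates of a base copy of $P_0$.

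Call a development pair \emph{normalized} if $D$ maps the base tile homeomorphically onto $P_0$, taking each face to itself. The structures with a normalized pair, i.e.\ those with fundamental polyhedron $P$, form the \emph{restricted deformation space} $\DP\subset\mathfrak D(\hat P)$. If $P$ is a hyperbolic polyhedron with dihedral angles $\pi/n_{ij}$, its hyperbolic structure gives the \emph{hyperbolic point} of $\DP$.

The general theory of projective reflection groups is due to Vinberg \cite{Vinberg}. Choi \cite{Choi2006} proved that restricted deformation spaces are smooth for orbifolds that are orderable and of normal type, where the reflections can be found one face at a time. Deformations in which the polyhedron also moves have been studied by Marquis \cite{Marquis} for truncation polyhedra, by Choi and Park \cite{ChoiPark} in the orderable case, and by Seo \cite{Seo} for cubes. Our subject is the main theorem of Choi, Hodgson and Lee, which needs no orderability.

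\begin{theorem}[\cite{CHL}]\label{thm:main}
Suppose that $P$ is an ideal polyhedron in $\mathbb H^3$, other than a tetrahedron, with dihedral angle $\pi/3$ at every edge. Then the hyperbolic point has a neighbourhood in $\DP$ that is a smooth manifold of dimension $6$.
\end{theorem}

The space $\DP$ is described by quadratic equations, and the difficulty is to show that their Jacobian has full rank. In \cite{CHL} this Jacobian is compared with that of a second system, which describes hyperbolic polyhedra. The kernel of the latter is identified with a space of group cocycles, and is then computed from the rigidity theorems of Weil \cite{Weil} and Garland--Raghunathan \cite{GR} and the cohomology of the cusps. Choi and Lee \cite{ChoiLee} use a similar comparison for compact orbifolds. We know of no other earlier proof of Theorem~\ref{thm:main}.

We find the rank directly, without cohomology and without quoting any rigidity theorem. Hyperbolic geometry serves only to show that $P$ is \emph{simple}, i.e.\ that three faces meet at each vertex. The proof therefore gives more.

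\begin{theorem}\label{thm:global}
Let $P\subset\mathbb S^3$ be a simple convex polyhedron, other than a tetrahedron, with all edge orders at least $3$. If $\DP$ is not empty, then it is a smooth manifold diffeomorphic to an open subset of $\R^6$.
\end{theorem}

Here is the idea. A vector in the kernel of the Jacobian assigns to each face $F_i$ a vector $x_i$ in the linear span of that face. If $x_i\ne0$, then at most two supporting lines of the polygon $F_i$ pass through the point $[x_i]$, and we let each of them mark one vertex. The linearized equations force every vertex of such a face to be marked by some face. By Euler's formula there are too few marks for this once three of the $x_i$ vanish. So a deformation is controlled by the three reflections at one vertex, and these have six degrees of freedom.

This count comes from the rigidity theory of Euclidean polyhedra, which goes back to Cauchy and Dehn \cite{Dehn}. Our Lemma~\ref{lem:signs} is a projective dual form of the statement from which Pak \cite{Pak}, building on Trushkina \cite{Trushkina} and Schramm \cite{Schramm}, deduces Dehn's theorem. We follow his double count and borrow his words ``live'' and ``dead''. We prove the lemma in full, using half-open segments in place of his half-integer weights and case analysis. The main new point is that a statement about signs alone applies to Vinberg's equations, at every point of $\DP$. The midpoint identity that makes the result global is the familiar averaging device of rigidity theory.

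Section~\ref{prelim} recalls two consequences of Euler's formula and Vinberg's theorem. Section~\ref{sec:restricted} makes the standard translation of $\DP$ into equations. Section~\ref{sec:smooth} contains the count and the proofs of both theorems.

\section{Preliminaries}\label{prelim}

In \S\ref{subsec:polyhedra} we fix notation for polyhedra, and in \S\ref{subsec:Vinberg} we state what is needed about reflections.

\subsection{Convex polyhedra}\label{subsec:polyhedra}

A convex polyhedron in $\mathbb S^3$ is a compact convex $3$-dimensional polytope in an open hemisphere. We write
$$P=\{[y]\in\mathbb S^3:\alpha_i(y)\le0\text{ for }i=1,\dots,f\},$$
where $\alpha_i\in V^*$ and $H_i=\ker\alpha_i$ is the span of $F_i$. The $\alpha_i$ are fixed throughout. We write $i\sim j$ if $F_i\cap F_j$ is an edge.

If $P$ is simple, with $v$ vertices and $e$ edges, then $3v=2e$ and $v-e+f=2$, so
\begin{equation}\label{eqn:euler}
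v=2f-4,\qquad e=3f-6.
\end{equation}
We also use the fact that a graph on the sphere with $d\ge3$ nodes, and no loops or multiple edges, has at most $2d-4$ complementary regions. Indeed, adding edges does not decrease the number of regions, and we can add edges until we reach a triangulation, which has $2d-4$ triangles.

\subsection{Vinberg's theorem}\label{subsec:Vinberg}

A projective reflection fixing $H_i$ has the form $R_i=Id-\alpha_i\otimes b_i$ for a unique \emph{reflection vector} $b_i\in V$ with $\alpha_i(b_i)=2$. Put $a_{ij}=\alpha_i(b_j)$, and recall that all $n_{ij}\ge3$.

\begin{theorem}[{Vinberg \cite[Theorems 1, 2 and Propositions 6, 17]{Vinberg}}]\label{thm:vinberg}
For $i\sim j$, the reflections $R_i,R_j$ generate a dihedral group of order $2n_{ij}$ with fundamental domain $\{\alpha_i\le0,\ \alpha_j\le0\}$ if and only if
$$a_{ij}<0,\qquad a_{ji}<0,\qquad a_{ij}a_{ji}=4\cos^2(\pi/n_{ij}).$$
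If this holds at every edge, then $r_i\mapsto R_i$ defines an isomorphism $h_b$ from $\pi_1(\hat P)$ onto a discrete group $\Gamma_b\subset G$. The $\Gamma_b$-translates of $P_0$ tile a convex open set $\Omega_b\subset\mathbb S^3$, and the orbifold $\Omega_b/\Gamma_b$ is isomorphic to $\hat P$.
\end{theorem}

\section{The restricted deformation space as a solution set}\label{sec:restricted}

From now on $P$ is as in Theorem~\ref{thm:global}. In \S\ref{subsec:equations} we write down the equations, and in \S\ref{subsec:identify} we identify their solution set with $\DP$. This description is the starting point of \cite{Choi2006,CHL} as well, and we include a proof for completeness.

\subsection{Vinberg's equations}\label{subsec:equations}

Regard the $a_{ij}=\alpha_i(b_j)$ as linear functions of $b=(b_1,\dots,b_f)\in V^f$. Let $\Phi:V^f\to\R^{f+e}$ have the components
$$a_{ii}-2\quad\text{for each face},\qquad a_{ij}a_{ji}-4\cos^2(\pi/n_{ij})\quad\text{for each edge}.$$
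Define
$$U=\{b\in V^f: a_{ij}<0\text{ whenever }i\sim j\},\qquad \Sol=U\cap\Phi^{-1}(0).$$
Note that $U$ is open and convex.

\subsection{Structures and reflection vectors}\label{subsec:identify}

\begin{lemma}\label{lem:scalar}
A linear map $g:V\to V$ that has every vertex of $P$ as an eigenvector is a scalar.
\end{lemma}

\begin{proof}
Since $f>4$, equation (\ref{eqn:euler}) gives $2e>3f$, so some face $F_i$ has at least four vertices. No three of them are collinear, so $g$ acts on $H_i$ as a scalar $\lambda$. If $g\ne\lambda\,Id$, then $g-\lambda\,Id$ has rank one, and its image contains every vertex outside $F_i$. There is then only one such vertex, and it has valence at least four. This contradicts simplicity.
\end{proof}

\begin{proposition}\label{prop:identify}
Taking the reflection vectors of the $h(r_i)$ in a normalized pair gives a homeomorphism $\DP\to\Sol$.
\end{proposition}

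\begin{proof}
By Lemma~\ref{lem:scalar}, only the identity of $G$ preserves every face of $P$, so the map is well defined. It takes values in $\Sol$ by the first part of Theorem~\ref{thm:vinberg}, and it is onto by the second. Two normalized pairs with the same holonomy differ by a homeomorphism of $P_0$ preserving each face. This extends over the vertices, and is isotopic to the identity by Alexander's trick, applied to the edges, the faces and $P$ in turn. So the map is bijective.

The holonomy of any pair representing a point of $\DP$ determines the mirrors, and hence the vertices, continuously. The linear maps that send the lines of these vertices into the corresponding lines for $P$ are the solutions of a linear system. By Lemma~\ref{lem:scalar} the solution space is one-dimensional, so it varies continuously. Hence so do the normalized holonomy and $b$.

For continuity of the inverse at $c\in\Sol$ we use the usual Ehresmann--Thurston construction. Take a smooth, locally finite, equivariant partition of unity $\{\rho_\gamma\}_{\gamma\in\pi_1(\hat P)}$ on $\Omega_c$, and for $b\in\Sol$ put
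$$D_b([y])=\Big[\sum_\gamma\rho_\gamma([y])\,h_b(\gamma)h_c(\gamma)^{-1}y\Big].$$
Let $K$ be $P$ with small neighbourhoods of its vertices cut off. For $b$ near $c$, the map $D_b$ is defined on $\Gamma_cK$ and is $h_b$-equivariant, so it sends $K\cap F_i$ into the plane of $F_i$. On $K$ it tends to the inclusion in the $C^1$-topology as $b\to c$. Thus for $b$ near $c$ it embeds $K$ in $P_0$, and $(D_b,h_b)$ represents $\Omega_b/\Gamma_b$ up to thickening. These pairs converge to $(D_c,h_c)$.
\end{proof}

\section{Smoothness of the restricted deformation space}\label{sec:smooth}

In \S\ref{subsec:linear} we extract a sign condition from the linearized equations. We study this condition in \S\ref{subsec:count}, and deduce the theorems in \S\ref{subsec:proofs}.

\subsection{The linearized equations}\label{subsec:linear}

Let $b\in U$. A vector $x=(x_1,\dots,x_f)\in V^f$ lies in the kernel of the derivative $d\Phi_b$ exactly when $\alpha_i(x_i)=0$ for all $i$ and
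$$a_{ji}\,\alpha_i(x_j)+a_{ij}\,\alpha_j(x_i)=0\quad\text{for }i\sim j.$$
Both coefficients are negative. So, with $\sgn0=0$, every such $x$ satisfies
\begin{equation}\label{eqn:signs}
x_i\in H_i\ \text{ for all }i,\qquad \sgn\alpha_i(x_j)=-\sgn\alpha_j(x_i)\ \text{ for }i\sim j.
\end{equation}

\subsection{A count of signs}\label{subsec:count}

\begin{lemma}\label{lem:signs}
If $x\in V^f$ satisfies $(\ref{eqn:signs})$ and three of the $x_i$ are zero, then $x=0$.
\end{lemma}

\begin{proof}
Call $F_i$ \emph{live} if $x_i\ne0$, and \emph{dead} otherwise. Orient $\partial P$. If $F_i,F_j,F_k$ are the faces at a vertex in counterclockwise order, say that $F_i$ \emph{marks} this vertex when $F_i$ is live and
\begin{equation}\label{eqn:mark}
\alpha_j(x_i)=0\qquad\text{or}\qquad\alpha_j(x_i)\,\alpha_k(x_i)<0.
\end{equation}

\emph{A live face $F_i$ marks at most two vertices.}
Let $[p]$ be an interior point of $F_i$. For $j\sim i$, the functionals $\bar\alpha_j=(\alpha_j|_{H_i})/|\alpha_j(p)|$ lie in the affine plane $\{\xi\in H_i^*:\xi(p)=-1\}$. In their cyclic order they are the corners of a convex polygon $Q$, the polar dual of $F_i$. The half-open sides $[\bar\alpha_j,\bar\alpha_k)$, one for each vertex of $F_i$, partition $\partial Q$. Since $0\ne x_i\in H_i$, the equation $\xi(x_i)=0$ defines a line or the empty set in this plane, and (\ref{eqn:mark}) says that this set meets $[\bar\alpha_j,\bar\alpha_k)$. A line meets $\partial Q$ in at most two points or in one closed side. In either case it meets at most two half-open sides.

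\emph{Every vertex of a live face is marked by some face.}
Suppose that $F_i,F_j,F_k$ surround an unmarked vertex counterclockwise, and that $F_i$ is live. Then $\alpha_j(x_i)\ne0$. By (\ref{eqn:signs}) we get $\alpha_i(x_j)\ne0$, so $F_j$ is live. Repeating this around the vertex shows that all three faces are live and that all six factors of
$$\big(\alpha_j(x_i)\,\alpha_k(x_i)\big)\,\big(\alpha_k(x_j)\,\alpha_i(x_j)\big)\,\big(\alpha_i(x_k)\,\alpha_j(x_k)\big)$$
are non-zero. Each bracket is positive, because the vertex is unmarked. But if we pair the factors by edges instead, then (\ref{eqn:signs}) makes this a product of three negative numbers, a contradiction.

\emph{The count.}
Let $d\ge3$ be the number of dead faces. At most $2(f-d)$ of the $2f-4$ vertices are marked, so at least $2d-4$ vertices lie on dead faces only. In the triangulation of the sphere dual to $\partial P$, take the $d$ nodes given by the dead faces and all edges between them. Each of the vertices just found gives a triangle that is a complementary region of this graph. By \S\ref{subsec:polyhedra} there are at most $2d-4$ regions, so these triangles cover the sphere. Hence every node is dead.
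\end{proof}

\subsection{The proofs of Theorems \ref{thm:main} and \ref{thm:global}}\label{subsec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Number the faces so that $F_1,F_2,F_3$ meet at a vertex, and complete $\alpha_1,\alpha_2,\alpha_3$ to a basis of $V^*$ by a functional $\beta$. Define a linear map $L:V^f\to\R^6$ by
$$L(b)=\big(\alpha_1(b_2),\ \alpha_2(b_3),\ \alpha_3(b_1),\ \beta(b_1),\ \beta(b_2),\ \beta(b_3)\big).$$
By (\ref{eqn:euler}) we have $f+e+6=4f$, so
$$\Theta=(\Phi,L):V^f\to\R^{f+e}\times\R^6$$
is a map between spaces of the same dimension.

Let $b\in U$ and $d\Theta_b(x)=0$. Then $x$ satisfies (\ref{eqn:signs}) and $L(x)=0$. Together these give $\alpha_i(x_j)=\beta(x_j)=0$ for all $i,j\in\{1,2,3\}$. Thus $x_1=x_2=x_3=0$, and $x=0$ by Lemma~\ref{lem:signs}. So $d\Theta_b$ is invertible for every $b\in U$.

The components of $\Theta$ have degree at most two, so
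$$\Theta(b)-\Theta(b')=d\Theta_{(b+b')/2}\,(b-b').$$
As $U$ is convex, it follows that $\Theta$ is injective on $U$. By the inverse function theorem, $\Theta$ maps $U$ diffeomorphically onto an open set, and it carries $\Sol$ onto the slice $\Theta(U)\cap(\{0\}\times\R^6)$. Therefore $\Sol$ is a smooth submanifold of $V^f$, and $L$ maps it diffeomorphically onto an open subset of $\R^6$. Proposition~\ref{prop:identify} identifies $\Sol$ with $\DP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the Klein model, $P$ together with its ideal vertices is a convex polyhedron in $\mathbb S^3$. A small horosphere about a vertex cuts $P$ in a Euclidean polygon with all angles $\pi/3$, which must be a triangle. So $P$ is simple, and all its edges have order $3$. By Theorem~\ref{thm:global}, $\DP$ is a smooth $6$-manifold near each of its points, and in particular near the hyperbolic point.
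\end{proof}

\begin{remark}
The proof also recovers the description of the tangent space given in \cite{CHL}. Let $\nu_i$ be the Lorentzian outward unit normals of $P$, and take $\alpha_i=\langle\nu_i,\cdot\,\rangle$. The hyperbolic point is $b_i=2\nu_i$, and there $a_{ij}=a_{ji}$. For $X\in so(1,3)$, the vector $(Xb_1,\dots,Xb_f)$ satisfies the equations of \S\ref{subsec:linear}. Since the $b_i$ span $V$, these vectors form a $6$-dimensional space, which must be the whole tangent space.
\end{remark}

\end{document}
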